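\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Iso}{\mathrm{Isom}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}

\title{Non-spin hyperbolic manifolds from eleven vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Martelli, Riolo, and Slavich that non-spin closed orientable hyperbolic $n$-manifolds exist for every $n\geq 4$.

The manifolds are defined by colouring eleven explicit vectors, the same in all dimensions. The obstruction to a spin structure is a count of signs in the Clifford algebra. In dimension four the manifold has odd intersection form.
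\end{abstract}

\maketitle

\section{Introduction}

This note contains a new proof of the following result from \cite{MRS}.

\begin{teo}[Martelli -- Riolo -- Slavich] \label{main:teo}
For every $n\geq 4$ there is a closed orientable hyperbolic $n$-manifold that has no spin structure.
\end{teo}

Some background is in order. The bound on $n$ is sharp, because orientable manifolds of dimension at most three are spin. The phenomenon is also destroyed by coverings: by work of Deligne and Sullivan, a closed hyperbolic manifold always has a stably parallelisable finite cover \cite{Su}.

The original proof builds a 4-manifold out of right-angled 120-cells, arranged around three 3-manifolds that share a boundary surface; see \cite{MRS2} for an extension. It then raises the dimension with the embedding theorem of Kolpakov -- Reid -- Slavich \cite{KRS}, which rests on subgroup separability. Chen \cite{Ch} used a refinement of that embedding theorem to find manifolds that are not even spin$^c$, for $n\geq 5$. More recently, Bustamante -- Reyes -- Riolo \cite{BRR} obtained Theorem \ref{main:teo}, among many stronger results, by applying the strict hyperbolisation of Charney -- Davis \cite{CD} to non-spin flat manifolds. For this they construct stably parallelisable hyperbolising pieces, using the Deligne -- Sullivan theorem. Cusped examples are given in \cite{LR, RR}.

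The proof below treats all dimensions at once. It needs no separability, embedding theorem, hyperbolisation, or previously known non-spin manifold. Besides the definition of the spin group, we use two classical facts: the standard arithmetic groups over $\mathbb{Q}(\sqrt 5)$ are cocompact, and a reflection group acts simply transitively on its chambers.

\subsection*{Outline of the proof}
A reflection of $\matH^n$ lifts to its unit normal vector in the Clifford algebra, where orthogonal vectors anticommute. We write down eleven unit vectors and colour them with elements of $(\matZ/2\matZ)^5$. The colouring determines a closed orientable manifold $M=\matH^n/\Gamma$, and a product of these vectors lies in the preimage $\hat\Gamma<\Spin$ of $\Gamma$ whenever its colours add up to zero. We then find two such products that anticommute modulo $[\hat\Gamma,\hat\Gamma]$. This gives the following.

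\begin{teo} \label{commutator:teo}
For every $n\geq 4$ there is a closed orientable arithmetic hyperbolic manifold $M=\matH^n/\Gamma$ such that $-1\in[\hat\Gamma,\hat\Gamma]$.
\end{teo}

Such a group $\Gamma$ cannot lift to $\Spin$, so $M$ is not spin.

The general tools are not new. Vector-valued colourings go back to Vesnin \cite{Ve} and Davis -- Januszkiewicz \cite{DJ}, and colouring is also how the 4-manifold of \cite{MRS} is closed up. Colours read from the residues of normal vectors appear for instance in \cite{Gu}. The quadratic form is the one studied by Bugaenko \cite{Bu}, and spin structures are studied through lifts of $\Gamma$ in \cite{LR, RRT}. Our contribution is the configuration in Table \ref{colours:table} and the computation in Section \ref{signs:subsection}.

\subsection*{Conclusions}
The argument also recovers the following result of \cite{MRS}.

\begin{cor} \label{odd:cor}
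For $n=4$ the intersection form of $M$ is odd.
\end{cor}

We do not reprove the finer statement of \cite{MRS} that an odd class can be realised by an embedded $\pi_1$-injective surface with self-intersection one.

\subsection*{Structure of the paper}
Section \ref{construction:section} defines $\Gamma$ and reduces Theorem \ref{commutator:teo} to two lemmas, which are proved in Section \ref{lemmas:section}. Theorem \ref{main:teo} and Corollary \ref{odd:cor} are deduced in Section \ref{final:section}.

\section{The construction} \label{construction:section}

\subsection{The lattice}
Fix $n\geq 4$. Let $\varphi=\frac{1+\sqrt5}2$, so that $\varphi^2=\varphi+1$, and let $\calO=\matZ[\varphi]$. We equip $\matR^{n+1}$, with standard basis $e_0,\ldots,e_n$, with the form
$$\langle x,y\rangle=-\varphi x_0y_0+x_1y_1+\cdots+x_ny_n,$$
and take $\matH^n$ to be a sheet of the hyperboloid $\langle x,x\rangle=-1$. A vector $v$ is a \emph{unit vector} if $\langle v,v\rangle=1$. It then defines a hyperplane $v^\perp\cap\matH^n$ and a reflection
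$$r_v(x)=x-2\langle x,v\rangle v.$$

The Galois conjugate of the form is positive definite. By the theorems of Borel -- Harish-Chandra and Mostow -- Tamagawa, the isometries of $\matH^n$ whose matrices have entries in $\calO$ therefore form a discrete cocompact group, see \cite[Chapter 6]{Mo}. Let $\Lambda$ be its finite-index subgroup of matrices congruent to $I$ modulo $2$. Note that $r_v\in\Lambda$ for every unit vector $v\in\calO^{n+1}$.

\subsection{The eleven vectors}
Throughout, $i,j,k$ denote distinct indices in $\{1,2,3,4\}$. Consider the unit vectors
$$e_i,\qquad u_i=e_0+\varphi e_i,\qquad w_{ij}=\varphi(e_0+e_i+e_j).$$
The products that we need are
\begin{gather}
\langle e_i,e_j\rangle=\langle e_i,u_j\rangle=\langle e_i,w_{jk}\rangle=\langle u_i,w_{ij}\rangle=0, \label{zero:eqn}\\
\langle e_i,w_{ij}\rangle=\varphi,\qquad \langle u_i,u_j\rangle=\langle w_{ij},w_{ik}\rangle=-\varphi. \label{nonzero:eqn}
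\end{gather}
Table \ref{colours:table} sorts eleven of these vectors into five \emph{families}. It also gives each of them a \emph{colour} in $V=(\matZ/2\matZ)^5$, whose standard basis we denote by $c_1,\ldots,c_5$.

\begin{table}[ht]
\begin{tabular}{c|ll}
family & \multicolumn{2}{l}{vectors and their colours} \\ \hline
1 & $e_1,\,w_{13}\mapsto c_1$ & \quad $w_{12}\mapsto c_1+c_2+c_3$ \\
2 & $e_2,\,w_{24}\mapsto c_2$ & \\
3 & $e_3\mapsto c_3$ & \\
4 & $e_4\mapsto c_4$ & \\
5 & $u_1,\,u_3\mapsto c_5$ & \quad $u_2,\,u_4\mapsto c_3+c_4+c_5$
\end{tabular}
\medskip
\caption{The colouring.} \label{colours:table}
\end{table}

The table has three properties.
\begin{itemize}
\item[(A)] The product of two vectors of the same family is never in $2\calO$. Indeed it equals $1$ or $\pm\varphi$, by \eqref{nonzero:eqn}.
\item[(B)] Colours taken from distinct families are linearly independent. Indeed, modulo $c_2,c_3,c_4$ the colours of families 1 and 5 are $c_1$ and $c_5$.
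\item[(C)] Every colour is the sum of an odd number of basis vectors.
\end{itemize}

\subsection{The group $\Gamma$}
The eleven vectors are distinct modulo $2$. A \emph{mirror} is the hyperplane of a unit vector $v\in\calO^{n+1}$ that is congruent modulo $2$ to one of them, and it inherits the family and the colour of that one. The group $\Lambda$ permutes the mirrors and preserves their colours. The mirrors form a locally finite collection, since their reflections lie in the discrete group $\Lambda$. A \emph{chamber} is a component of the complement of their union.

Let $R\lhd\Lambda$ be the group generated by the reflections in the mirrors. Like any group generated by the reflections in a locally finite invariant collection of hyperplanes, it acts simply transitively on the chambers \cite[Chapter 5, \S1]{VS}. Hence $\Lambda=R\rtimes S$, where $S$ is the stabiliser in $\Lambda$ of a fixed chamber. Let $\pi\colon\Lambda\to S$ be the projection.

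Given two chambers $C,C'$, let $d(C,C')\in V$ be the sum of the colours of the finitely many mirrors that separate them. The function $d$ is symmetric and $\Lambda$-invariant, and $d(C,C'')=d(C,C')+d(C',C'')$. It follows that
$$\lambda(g)=d(C,gC)$$
does not depend on $C$ and defines a homomorphism $\lambda\colon\Lambda\to V$, which vanishes on $S$. By choosing a chamber with a facet on a given mirror, we see that $\lambda$ sends the reflection in that mirror to its colour. We set
$$\Gamma=\big\{g\in\Lambda\ :\ \lambda(g)=0\ \text{ and }\ \pi(g)\equiv I \bmod 4\big\}.$$
This is a normal subgroup of finite index in $\Lambda$.

\begin{lemma} \label{free:lemma}
The group $\Gamma$ acts freely on $\matH^n$ and preserves the orientation.
\end{lemma}

\subsection{Proof of Theorem \ref{commutator:teo}}
In the Clifford algebra of our form we have $v^2=\langle v,v\rangle$, and orthogonal vectors anticommute. The unit vectors generate a multiplicative group $\Pin$, and $v\mapsto r_v$ extends to a surjection $\Pin\to\Iso(\matH^n)$ with central kernel $\{\pm1\}$. The preimage of $\Iso^+(\matH^n)$ is its connected double cover, which we denote by $\Spin$. Let $\hat\Gamma\lhd\hat\Lambda$ be the preimages of $\Gamma\lhd\Lambda$ in $\Pin$.

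\begin{lemma} \label{signs:lemma}
The element $-1$ belongs to $[\hat\Gamma,\hat\Gamma]$.
\end{lemma}

By Lemma \ref{free:lemma} and the cocompactness of $\Lambda$, the quotient $M=\matH^n/\Gamma$ is a closed orientable arithmetic hyperbolic manifold. Theorem \ref{commutator:teo} thus follows from the two lemmas.

\section{Proofs of the lemmas} \label{lemmas:section}

\subsection{Proof of Lemma \ref{free:lemma}}
Suppose that two distinct mirrors meet, and let $a\in\calO$ be the product of their unit normals. Then $|a|<1$. The Galois conjugate $a'$ satisfies $|a'|\leq1$, by the Cauchy -- Schwarz inequality for the conjugate form. So the integer $aa'$ vanishes, and $a=0$. By (A) the two mirrors belong to different families. We deduce from (B) that \emph{the mirrors through any given point have linearly independent colours}.

Let now $g\in\Gamma$ fix a point $x$, and let $C$ be a chamber whose closure contains $x$. Every mirror separating $C$ from $gC$ passes through $x$. The colours of these mirrors are independent and add up to $\lambda(g)=0$, so there are no such mirrors and $gC=C$.

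After a conjugation in $\Lambda$ we may then assume that $g\in S$, so $g=\pi(g)\equiv I$ modulo $4$. Being an element of a discrete group with a fixed point, $g$ has finite order. If $\zeta$ is one of its eigenvalues, $(\zeta-1)/4$ is an algebraic integer whose conjugates all have modulus at most $\frac12$. Hence $\zeta=1$, and $g=I$. The action is free.

Finally, write any $g\in\Gamma$ as $r_1\cdots r_m\,\pi(g)$, where $r_1,\ldots,r_m$ are reflections in mirrors. Their colours add up to $\lambda(g)=0$, so $m$ is even by (C). Moreover $\det\pi(g)=\pm1$ is congruent to $1$ modulo $4$. Therefore $\det g=1$. \qed

\subsection{Proof of Lemma \ref{signs:lemma}} \label{signs:subsection}
The subgroup $D=[\hat\Gamma,\hat\Gamma]$ is normal in $\hat\Lambda$. The eleven vectors belong to $\hat\Lambda$, and a product of them belongs to $\hat\Gamma$ if its colours add up to zero, because $\pi$ is trivial on $R$.

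We first show that $u_i$ and $e_i$ anticommute modulo $D$, for $i=1,2$. Set $j=i+2$. By \eqref{zero:eqn}, consecutive terms of the sequence
$$u_i,\quad w_{ij},\quad u_j,\quad e_i$$
anticommute. The first and third have the same colour, and so do the second and fourth. Thus $u_iu_j$ and $e_iw_{ij}$ lie in $\hat\Gamma$, and $D$ contains their commutator
$$u_iu_j\cdot e_iw_{ij}\cdot u_ju_i\cdot w_{ij}e_i
= u_ie_i\,(u_jw_{ij})^2\,u_ie_i
= -(u_ie_i)^2.$$
In the first equality we exchanged $u_j$ with $e_i$, and $u_i$ with $w_{ij}$. Since $u_i^2=e_i^2=1$, we get $u_ie_i=-e_iu_i$ in $\hat\Lambda/D$, as claimed.

Consider now
$$\alpha=u_1u_2e_3e_4,\qquad \beta=e_1e_2e_3w_{12}.$$
In both products the colours add up to zero, so $\alpha,\beta\in\hat\Gamma$. There are sixteen pairs made of a factor of $\alpha$ and a factor of $\beta$:
$$\begin{array}{c|cccc}
 & e_1 & e_2 & e_3 & w_{12} \\ \hline
u_1 & * & \perp & \perp & \perp \\
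u_2 & \perp & * & \perp & \perp \\
e_3 & \perp & \perp & = & \perp \\
e_4 & \perp & \perp & \perp & \perp
\end{array}$$
The thirteen pairs marked $\perp$ are orthogonal by \eqref{zero:eqn}, and hence anticommute. The two marked $*$ anticommute modulo $D$, as we have just seen. The remaining pair commutes. Therefore
$$\alpha\beta=(-1)^{15}\beta\alpha=-\beta\alpha\qquad\text{in }\hat\Lambda/D.$$
On the other hand $\alpha$ and $\beta$ commute modulo $D$, by the definition of $D$. So $-1\in D$. \qed

\section{Proof of Theorem \ref{main:teo}} \label{final:section}

Let $M=\matH^n/\Gamma$ be as in Theorem \ref{commutator:teo}, and suppose that it has a spin structure. We recall the standard argument that $\Gamma$ then lifts to $\Spin$, see \cite{RRT}. The oriented frame bundle of $\matH^n$ is $\Iso^+(\matH^n)$, and its unique spin structure is $\Spin\to\Iso^+(\matH^n)$. This is the pull-back of the spin structure of $M$, so the action of $\Gamma$ on $\Iso^+(\matH^n)$ by left multiplication lifts to an action on $\Spin$. Since $\Spin$ is connected, each $g\in\Gamma$ must act as left multiplication by one of its two preimages.

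We obtain a homomorphic section of $\hat\Gamma\to\Gamma$, so $\hat\Gamma\cong\Gamma\times\{\pm1\}$. The commutator subgroup of this product does not contain $-1$, contradicting Theorem \ref{commutator:teo}. \qed

\begin{proof}[Proof of Corollary \ref{odd:cor}]
Write $-1=[a_1,b_1]\cdots[a_h,b_h]$ in $\hat\Gamma$. The images of these elements in $\Gamma$ satisfy the surface relation, and so define a map $f\colon\Sigma\to M$ from the closed oriented surface of genus $h$. The homomorphism $f_*\colon\pi_1(\Sigma)\to\Gamma$ does not lift to $\hat\Gamma$, because a commutator does not depend on the choice of lifts.

The bundle $TM\oplus\matR$ is flat with holonomy $\Gamma$, so $w_2(M)\in H^2(\Gamma,\matZ/2\matZ)$ is the class of the central extension $\hat\Gamma\to\Gamma$. Hence $f^*w_2(M)\neq0$. When $n=4$, Wu's formula says that $f_*[\Sigma]\in H_2(M,\matZ)$ has odd self-intersection.
\end{proof}

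\end{document}
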